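\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Maxwell--Stefan--Cahn--Hilliard systems via the energy]{Existence and
weak-strong uniqueness for Maxwell--Stefan--Cahn--Hilliard systems
from the energy inequality alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the theorems of Huo, J\"ungel, and Tzavaras on global
existence and weak-strong uniqueness for Maxwell--Stefan systems with
Cahn--Hilliard chemical potentials. They rest on the observation that, although
the mobility matrix degenerates, the energy dissipation controls the
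$H^2(\Omega)$ norm of the densities at each fixed time. Consequently, weak
solutions are obtained from ordinary differential equations in a single limit,
and stability follows from the relative energy without any entropy balance.
The constructed solutions are also shown to satisfy the hypotheses of the
uniqueness theorem.
\end{abstract}

\keywords{Maxwell--Stefan equations, Cahn--Hilliard equations, degenerate
mobility, Galerkin method, relative energy, weak-strong uniqueness.}
\subjclass[2020]{35A01, 35A02, 35K35, 35K65, 35Q35.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In a mixture of immiscible fluids, diffusion is driven by the chemical
potentials and opposed by the friction between the species. If the free energy
accounts for interfaces, this balance gives a fourth-order cross-diffusion system
that degenerates wherever a species is absent. Huo, J\"ungel, and Tzavaras
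\cite{HJT} proved that it has global weak solutions and the weak-strong
uniqueness property. We give simpler, self-contained proofs of both results.

\subsection{Model equations and state of the art}

The vector $c=(c_1,\ldots,c_n)$ of volume fractions, $n\ge2$, takes values in
the simplex $\Sigma=\{c\in[0,1]^n:\sum_ic_i=1\}$. Together with the velocities
$u_1,\ldots,u_n$, it solves
\begin{align}
  & \pa_tc_i+\diver(c_iu_i)=0, \qquad \sum_{j=1}^nc_ju_j=0, \label{1.mass} \\
  & c_i\na\mu_i-c_i\sum_{j=1}^nc_j\na\mu_j=-\sum_{j=1}^nK_{ij}(c)c_ju_j,
  \qquad \mu_i=\log c_i-\Delta c_i \label{1.force}
\end{align}
in a bounded domain $\Omega\subset\R^d$ with outer normal $\nu$, subject to
\begin{equation}\label{1.bic}
  c(0)=c^0\quad\mbox{in }\Omega, \qquad
  c_iu_i\cdot\nu=\na c_i\cdot\nu=0\quad\mbox{on }\pa\Omega.
\end{equation}
Here $K(c)$ is the friction matrix. With $h(r)=r(\log r-1)+1$, the entropy and
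the free energy are
$$
  \H(c)=\sum_{i=1}^n\int_\Omega h(c_i)dx, \qquad
  \E(c)=\H(c)+\frac12\int_\Omega|\na c|^2dx.
$$

Without the gradient energy, global weak solutions were found in \cite{JuSt13},
and weak-strong uniqueness was shown in \cite{HJT22} and refined in \cite{GHJ26}.
For Cahn--Hilliard equations with degenerate mobility, the standard construction
is that of Elliott and Garcke \cite{ElGa96,ElGa97}: one solves a nondegenerate
problem by the Galerkin method, derives an entropy estimate for its solution,
and removes the regularization in a second limit. Related systems are treated in
\cite{CMN19,EMP21}. Relative energies with gradient terms were used in
\cite{GLT17} for Korteweg fluids, in \cite{BEHL21} for the Cahn--Hilliard
equation with nondegenerate mobility, and, in augmented form, in \cite{HHL26}
for fibred Wasserstein gradient flows.

For \eqref{1.mass}--\eqref{1.bic} with a general friction matrix, the only proofs
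known to us are those of \cite{HJT}. Existence is obtained there by truncation,
elimination of one species, time discretization, a biharmonic regularization,
the Leray--Schauder theorem, and two successive limits. Uniqueness is obtained by
coupling two evolution inequalities, for the relative energy and the relative
entropy. We refer throughout to the arXiv version of \cite{HJT} from May 2022.
The journal version also admits a nonconvex term in the energy, which we do not
consider.

\subsection{Key ideas of the analysis}

For $c\in\Sigma$, the vector $s=(\sqrt{c_1},\ldots,\sqrt{c_n})$ has unit length.
We set
$$
  R=\diag(s), \qquad P=I-s\otimes s, \qquad G=RPR=\diag(c)-c\otimes c,
$$
so that $P$ is the orthogonal projection onto $s^\perp$. Following
\cite{HJT22,HJT}, we write $K=RDR^{-1}$, denote by $A=P(DP+I-P)^{-1}$ the
Bott--Duffin inverse of $D$, and let $B=RAR$ be the mobility matrix.
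The system then reads
$$
  \pa_tc=\diver(B\na\mu)=\diver(RA\zeta), \qquad \zeta=PR\na\mu,
  \qquad Ru=-A\zeta.
$$
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm of
$L^2(\Omega)$. The energy decays at the rate $(A\zeta,\zeta)$, which is
comparable to $\|\zeta\|^2$. Since $|s|=1$, we have $P\na s=\na s$, and so
smooth positive functions with $\na c_i\cdot\nu=0$ satisfy
\begin{equation}\label{1.key}
  4\|\na s\|^2+\|\Delta c\|^2=(\na c,\na\mu)=(2\na s,R\na\mu)=(2\na s,\zeta).
\end{equation}
By the Cauchy--Schwarz inequality, the left-hand side is at most $\|\zeta\|^2$.
Thus the energy inequality already contains the $H^2(\Omega)$ bound.
This has two consequences.

First, \eqref{1.key} amounts to testing the definition of $\mu$ with $-\Delta c$.
This is allowed in a spectral Galerkin scheme, whereas testing the evolution
equation with $\log c$ is not. We can therefore remove the discretization and the
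truncation of the logarithm at the same time.

Second, the same identity for the difference of two solutions bounds
$\Delta(c-\bar c)$ by the relative dissipation and the relative energy.
Hence the relative energy inequality closes by itself.

The computation in \eqref{1.key} and its relative form occur in
\cite[Lemma~5 and Section~4.2]{HJT} as one term of the entropy balance; our point
is that they can be used without that balance. Testing the chemical potential
with $-\Delta c$ is classical for nondegenerate mobilities, and a fixed-time
elliptic estimate is used in \cite{CGR26} for a scalar degenerate equation with
singular gradient energy in convex domains. Our truncation and Galerkin spaces
are of the type used in \cite{ElGa96,ElGa97}, and Lemma \ref{lem.sqrt} is a
version of an inequality of Lions and Villani \cite{LiVi95}.

\subsection{Main results}

The domain and the data satisfy the following conditions.
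\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$, $d\le3$, is a bounded Lipschitz domain, and the
Neumann Laplacian has the domain $H_N^2=\{f\in H^2(\Omega):\na f\cdot\nu=0\}$.
In particular, $\|f\|_{H^2}\le C(\|\Delta f\|+\|f\|)$ on $H_N^2$.
\item[(A2)] $c^0\in H^1(\Omega)^n$ takes values in $\Sigma$.
\end{itemize}
The elliptic regularity in (A1) is used tacitly in \cite{HJT}. It holds for convex
and for $C^{1,1}$ domains \cite{Gri85}. For $c\in\Sigma$, we require:
\begin{itemize}
\item[(B1)] $D(c)$ is symmetric with range $s^\perp$.
\item[(B2)] $D(c)$ is a Lipschitz continuous function of $s$.
\item[(B3)] The nonzero eigenvalues of $D(c)$ are at least $\rho>0$.
\item[(B4)] $K$ is bounded, that is, $s_i|D_{ij}(c)|\le Cs_j$ for all $i,j$.
\end{itemize}
We write $\kappa=\max_\Sigma\|D\|_F$, with the Frobenius norm.
These conditions follow from those of \cite{HJT}, where $D\in C^1([0,1]^n)$ is
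assumed in place of (B2). Some weakening is in fact needed: for
$c=(r,1-r,0,\ldots,0)$, (B1) gives $D_{12}=-D_{11}\sqrt{r/(1-r)}$, and
$D_{11}\ge\rho$ at $r=0$, so $D_{12}$ is not differentiable there.
Section \ref{sec.exam} shows that (B2) holds in the usual models.

A {\em weak solution} to \eqref{1.mass}--\eqref{1.bic} is a $\Sigma$-valued
function with $c(0)=c^0$ and
\begin{equation}\label{1.reg}
  c_i\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H_N^2), \qquad
  \pa_tc_i\in L^2(0,T;H^1(\Omega)')
\end{equation}
for all $T>0$, such that for a.e.\ $t>0$ and all $\phi\in(H_N^2)^n$,
\begin{equation}\label{1.weak}
  \langle\pa_tc,\phi\rangle+(B\na\log c,\na\phi)
  +\big(\Delta c,\diver(B\na\phi)\big)=0,
\end{equation}
where $B\na\log c:=2RA\na s$. This is the formulation of \cite{HJT}, with the
boundary conditions built into the spaces. By \eqref{1.reg}, $c$ is continuous in
time with values in $L^2(\Omega)^n$, and $c(t)\in H^1(\Omega)^n$ for every $t$.
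As in \cite{HJT}, $PR\na\mu$ denotes the distribution
\begin{equation}\label{1.distr}
  \langle PR\na\mu,\Theta\rangle=(2\na s,\Theta)
  +\big(\Delta c,\diver(RP\Theta)\big), \qquad
  \Theta\in C_0^\infty(\Omega;\R^{n\times d}).
\end{equation}
All these terms are defined, by Lemmas \ref{lem.A} and \ref{lem.sqrt} below.

\begin{theorem}[Global existence]\label{thm.ex}
Under (A1)--(A2) and (B1)--(B4), problem \eqref{1.mass}--\eqref{1.bic} has a weak
solution $c$ such that, for all $T>0$ and with $C_1=\kappa(2+1/\rho)$,
\begin{equation}\label{1.EH}
  \H(c(T))+C_1\E(c(T))
  +\int_0^T\big(\|\na\sqrt c\|^2+\|\Delta c\|^2+\|\zeta\|^2\big)dt
  \le\H(c^0)+C_1\E(c^0).
\end{equation}
Here $\zeta$ is the weak limit in $L^2(\Omega\times(0,\infty))$ of approximations
of $PR\na\mu$. In addition, $PR\na\mu$ is the function with rows
$1_{\{c_i>0\}}\zeta_i$, and $c$ satisfies \eqref{1.energy} below.
\end{theorem}

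The last sentence goes beyond \cite[Theorem 1]{HJT}. For the second result, we
need the relative entropy and the relative energy,
$$
  \H(c|\bar c)=\sum_{i=1}^n\int_\Omega
  \Big(c_i\log\frac{c_i}{\bar c_i}-c_i+\bar c_i\Big)dx, \qquad
  \E(c|\bar c)=\H(c|\bar c)+\frac12\|\na(c-\bar c)\|^2.
$$

\begin{theorem}[Weak-strong uniqueness]\label{thm.wsu}
Assume (A1)--(A2) and (B1)--(B4), let $T>0$, and set $Q_T=\Omega\times(0,T)$.
Let $c$ be a weak solution such that
\begin{equation}\label{1.energy}
  PR\na\mu\in L^2(Q_T), \qquad
  \E(c(t))+\int_0^t(APR\na\mu,PR\na\mu)d\tau\le\E(c^0)\quad\mbox{for }t\le T.
\end{equation}
Let $\bar c$ be a strong solution to \eqref{1.mass}--\eqref{1.bic}, with
velocities $\bar u_i$ and initial datum $\bar c^0$, such that
\begin{equation}\label{1.strong}
  \bar c_i\ge m>0, \qquad \bar c_i\in L^\infty(0,T;W^{3,\infty}(\Omega)),
  \qquad \diver\bar u_i\in L^\infty(Q_T).
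\end{equation}
Then, with $C$ depending only on $n$, $\rho$, $\kappa$, the Lipschitz constant in
(B2), and the bounds in \eqref{1.strong},
\begin{equation}\label{1.stab}
  \E(c(t)|\bar c(t))\le\exp(Ct)\,\E(c^0|\bar c^0)\quad\mbox{for }0\le t\le T.
\end{equation}
In particular, $c^0=\bar c^0$ implies $c=\bar c$.
\end{theorem}

Let us compare this with \cite[Theorem 2]{HJT}. The integrand in \eqref{1.energy}
is the dissipation $(B\na\mu,\na\mu)$. The entropy inequality for $c$ and the
balance identities for $\bar c$ assumed there are not needed as hypotheses.
The assumption $\na\diver\bar u_i\in L^\infty(Q_T)$ made there implies the last
condition in \eqref{1.strong}, because $\diver\bar u_i$ has mean zero.
Since $0\le\H(c|\bar c)\le\E(c|\bar c)$, estimate \eqref{1.stab} gives the
conclusion of that theorem for every $C_1>0$:
$$
  \H(c(T)|\bar c(T))+C_1\E(c(T)|\bar c(T))
  \le C_2(T)\big(\H(c^0|\bar c^0)+C_1\E(c^0|\bar c^0)\big),
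$$
with $C_2(T)=(1+1/C_1)\exp(CT)$. This constant depends on $D$ and on the fixed
strong solution. So does the constant obtained in \cite[Section 4.2]{HJT},
although the statement there does not list these dependences. We claim no
uniformity in $\bar c$.

Section \ref{sec.mobil} justifies \eqref{1.key} for densities that may vanish.
The two theorems are proved in Sections \ref{sec.ex} and \ref{sec.wsu}, and
Section \ref{sec.exam} contains examples.

\subsection*{Notation}

Gradients of vectors, fluxes, and forces are $n\times d$ matrices whose $i$th row
belongs to the $i$th species. Matrices of size $n\times n$ act on them from the
left, and $\diver$ acts on each row. Scalar functions and quotients of vectors are
taken componentwise. A bar or a hat on $s,R,P,G,A$ indicates evaluation at
$\bar c$ or $\hat c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Properties of the mobility matrix and a priori estimates}
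\label{sec.mobil}

\subsection{The Bott--Duffin inverse}

Assumptions (B1)--(B4) enter the proofs only through the following lemma.

\begin{lemma}[Properties of $A$]\label{lem.A}\
\begin{itemize}
\item[\rm(i)] $A$ is symmetric, $A=AP=PA$, and $\kappa^{-1}P\le A\le\rho^{-1}P$.
\item[\rm(ii)] $A$ is a Lipschitz continuous function of $s$.
\item[\rm(iii)] $A_{ij}=A_{ji}=0$ whenever $c_j=0<c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By (B1), $Ds=0$ and $DP=D$. The symmetric matrix $N=D+s\otimes s$ fixes $s$ and
agrees with $D$ on $s^\perp$, where its eigenvalues lie in $[\rho,\kappa]$.
As $A=PN^{-1}=N^{-1}-s\otimes s$, this proves (i). Since $N$ is Lipschitz in $s$
and $N^{-1}$ is bounded, (ii) follows. By (B4), $N$ is block diagonal with respect
to the index sets $\{i:c_i>0\}$ and $\{i:c_i=0\}$. Then so are $N^{-1}$ and $A$.
\end{proof}

\subsection{A priori estimates}

Our test fields belong to the separable Banach space
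$$
  X=\{\psi\in L^4(\Omega;\R^d):\diver\psi\in L^2(\Omega),\
  \psi\cdot\nu=0\mbox{ on }\pa\Omega\}.
$$
Since $d\le3$, we have $H^2(\Omega)\Subset W^{1,4}(\Omega)\subset L^\infty(\Omega)$
and $W^{1,4/3}(\Omega)\subset L^2(\Omega)$. Hence $\na H_N^2\subset X$,
multiplication is continuous from $W^{1,4}(\Omega)\times X$ to $X$, and Green's
formula
\begin{equation}\label{2.green}
  \int_\Omega(q\diver\psi+\na q\cdot\psi)dx=0, \qquad \psi\in X,
\end{equation}
extends by density to all $q\in W^{1,4/3}(\Omega)$. We also use repeatedly that
the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

\begin{lemma}[Square roots]\label{lem.sqrt}
If $0\le f\in H_N^2$, then $\sqrt f\in W^{1,4}(\Omega)$ and
$4\|\na\sqrt f\|_{L^4}^2\le\|\Delta f\|+2\|\na^2f\|$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $q=|\na f|^2/(f+\eps)=4|\na\sqrt{f+\eps}|^2$ lies in
$W^{1,4/3}(\Omega)$. Formula \eqref{2.green} with $\psi=\na f$ gives
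$$
  \|q\|^2=\int_\Omega\Big(q\Delta f+\frac{2\na f\cdot\na^2f\,\na f}{f+\eps}\Big)dx
  \le\|q\|\big(\|\Delta f\|+2\|\na^2f\|\big).
$$
It remains to cancel $\|q\|$ and let $\eps\to0$.
\end{proof}

In the rest of this section, $c\in(H_N^2)^n$ is $\Sigma$-valued and independent of
time. By the two lemmas, the entries of $R$, $P$, $G$, $A$ lie in
$W^{1,4}(\Omega)$, so these matrices map $X^n$ into itself. We call
$\zeta\in L^2(\Omega;\R^{n\times d})$ a {\em driving force} for $c$ if
$P\zeta=\zeta$ and
\begin{equation}\label{2.force}
  (R\zeta,\psi)=(\na c,\psi)+\big(\Delta c,\diver(G\psi)\big)
  \quad\mbox{for all }\psi\in X^n.
\end{equation}
This is the weak form of $R\zeta=G\na\mu$. Its right-hand side contains no square
roots, which makes it easy to pass to limits.

A field $\Phi\in L^4(\Omega;\R^{n\times d})$ is {\em admissible} if $P\Phi=\Phi$,
$R\Phi\in X^n$, and, for each $i$, both $\Phi_i$ and $\diver(s_i\Phi_i)$ vanish
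a.e.\ on $\{c_i=0\}$. The admissible fields form a vector space, which contains
\begin{equation}\label{2.adm}
  2\na s, \qquad PR\psi, \qquad AR\psi \qquad(\psi\in X^n).
\end{equation}
Indeed, for the first field we have $\diver(s_i\Phi_i)=\Delta c_i$. The other two
lie in $X^n$, so that $\diver(s_i\Phi_i)=s_i\diver\Phi_i+\na s_i\cdot\Phi_i$, and
their $i$th rows vanish on $\{c_i=0\}$ by the definition of $P$ and
Lemma \ref{lem.A} (iii).

\begin{lemma}[Testing the driving force]\label{lem.test}
If $\zeta$ is a driving force for $c$ and $\Phi$ is admissible, then
\begin{equation}\label{2.test}
  (\zeta,\Phi)=(2\na s,\Phi)+\big(\Delta c,\diver(R\Phi)\big).
\end{equation}
In particular,
\begin{equation}\label{2.H2}
  4\|\na s\|^2+\|\Delta c\|^2\le\|\zeta\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\Psi=R\Phi$ and $\theta_i=c_i/(c_i+\eps)$. With $\psi_i=\Psi_i/(c_i+\eps)$,
equation \eqref{2.force} becomes
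$$
  \sum_{i=1}^n(\zeta_i-2\na s_i,\theta_i\Phi_i)=\big(\Delta c,\diver(G\psi)\big),
  \qquad (G\psi)_i=\theta_i\Psi_i-c_i\sum_{j=1}^n\theta_j\Psi_j.
$$
As $\eps\to0$, we have $\theta_i\to1_{\{c_i>0\}}$ boundedly. Moreover,
$$
  \diver(\theta_i\Psi_i)=\theta_i\diver\Psi_i
  +2\theta_i(1-\theta_i)\na s_i\cdot\Phi_i,
$$
and $\na s_i\cdot\Phi_i\in L^2(\Omega)$ by Lemma \ref{lem.sqrt}. Dominated
convergence gives $\theta_i\Phi_i\to\Phi_i$ in $L^2(\Omega)$ and
$\theta_i\Psi_i\to\Psi_i$ in $X$. Since $P\Phi=\Phi$ means $\sum_j\Psi_j=0$, we
find that $G\psi\to\Psi$ in $X^n$, and \eqref{2.test} follows. For $\Phi=2\na s$,
it yields $\|2\na s\|^2+\|\Delta c\|^2\le\|\zeta\|\,\|2\na s\|$, hence
$\|2\na s\|\le\|\zeta\|$ and \eqref{2.H2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

\subsection{An approximate system}\label{sec.approx}

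Let $0<\delta<1$ and $\chi_\delta(r)=\min\{1,\max\{\delta,r\}\}$. We define
$h_\delta\in C^2(\R)$ by $h_\delta''=1/\chi_\delta$ and
$h_\delta(1)=h_\delta'(1)=0$. Then
\begin{equation}\label{3.h}
  1\le h_\delta''\le\frac1\delta, \qquad h_\delta(r)\ge\frac{(r-1)^2}{2}, \qquad
  h_\delta(r)\ge\frac{\min\{r,0\}^2}{2\delta}.
\end{equation}
As $\delta$ decreases to zero, $h_\delta$ increases, and its limit on $[0,1]$ is
$h$. Let $\E_\delta$ be the energy with $h_\delta$ in place of $h$.

Let $V_\delta\subset H_N^2$ be spanned by the Neumann eigenfunctions of $-\Delta$
with eigenvalue at most $\delta^{-4}$. The $L^2(\Omega)$-orthogonal projection
$\Pi_\delta$ onto $V_\delta$ commutes with $\Delta$ on $H_N^2$, and for
$f\in H^1(\Omega)$,
\begin{equation}\label{3.Pi}
  \|\na\Pi_\delta f\|\le\|\na f\|, \qquad
  \|f-\Pi_\delta f\|\le\delta^2\|\na f\|, \qquad
  \Pi_\delta f\to f\ \mbox{ in }H^1(\Omega).
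\end{equation}
We look for $c^\delta(t)\in V_\delta^n$ with $c^\delta(0)=\Pi_\delta c^0$ and
\begin{equation}\label{3.ode}
  (\pa_tc^\delta,\phi)=-(\hat R\hat A\zeta^\delta,\na\phi)
  \quad\mbox{for all }\phi\in V_\delta^n,
\end{equation}
where
$$
  \zeta^\delta=\hat P\hat R\na\mu^\delta, \quad
  \mu^\delta=\Pi_\delta h_\delta'(c^\delta)-\Delta c^\delta, \quad
  \hat c=\frac{\chi_\delta(c^\delta)}{\sigma}\in\Sigma, \quad
  \sigma=\sum_{i=1}^n\chi_\delta(c_i^\delta).
$$
This is a system of ordinary differential equations with a continuous right-hand
side, so Peano's theorem provides a local solution. If all components of $\phi$
are equal, then $\hat A\hat R\na\phi=0$. Therefore
$\sum_ic_i^\delta=\Pi_\delta1=1$ for all times, which implies $1\le\sigma\le n$.

\subsection{Uniform estimates}

\begin{lemma}[Energy and $H^2(\Omega)$ bounds]\label{lem.unif}
The solution $c^\delta$ exists globally. With $C$ independent of $\delta$ and $T$,
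\begin{align}
  & \E_\delta(c^\delta(T))+\int_0^T(\hat A\zeta^\delta,\zeta^\delta)dt
  \le\E(c^0)+C\delta, \label{3.energy} \\
  & \|\Delta c^\delta\|^2\le\frac n4\|\zeta^\delta\|^2, \qquad
  \|\pa_tc^\delta\|_{H^1(\Omega)'}\le\frac1\rho\|\zeta^\delta\|. \label{3.H2}
\end{align}
\end{lemma}

\begin{proof}
The test function $\phi=\mu^\delta$ shows that the left-hand side of
\eqref{3.energy} equals $\E_\delta(\Pi_\delta c^0)$. By the convexity of
$h_\delta$, the bound $|h_\delta'(r)|\le|r-1|/\delta$, and \eqref{3.Pi},
$$
  \E_\delta(\Pi_\delta c^0)\le\E_\delta(c^0)
  +\big(h_\delta'(\Pi_\delta c^0),\Pi_\delta c^0-c^0\big)\le\E(c^0)+C\delta.
$$
This proves \eqref{3.energy}. By \eqref{3.h}, the solution stays bounded in
$V_\delta^n$ and hence extends to all times.

Next, we repeat \eqref{1.key}. Let
$Y=\sum_i\int_\Omega|\na c_i^\delta|^2/\chi_\delta(c_i^\delta)dx$ and
$z=\hat R^{-1}\na c^\delta$. Then $\|z\|^2\le nY$, and $\hat Pz=z$ because
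$\sum_i\na c_i^\delta=0$. Since $\Delta c^\delta\in V_\delta^n$, the projection in
$\mu^\delta$ drops out when we test with $\Delta c^\delta$:
$$
  Y+\|\Delta c^\delta\|^2=-(\Delta c^\delta,\mu^\delta)
  =(z,\hat R\na\mu^\delta)=(z,\zeta^\delta)\le Y+\frac n4\|\zeta^\delta\|^2.
$$
The last bound follows from \eqref{3.ode} with the test function $\Pi_\delta\phi$,
where $\phi\in H^1(\Omega)^n$.
\end{proof}

\subsection{The limit $\delta\to0$}

{\em Step 1: Compactness.}
We use the Aubin--Lions lemma in the following form \cite[Corollary 4]{Sim87}.
Let $Y_0\Subset Y_1\subset Y_2$ be Banach spaces, and consider a family whose time
derivatives are bounded in $L^2(0,T;Y_2)$. If it is bounded in $L^2(0,T;Y_0)$ or
in $L^\infty(0,T;Y_0)$, then it is relatively compact in $L^2(0,T;Y_1)$ or in
$C([0,T];Y_1)$, respectively.

By Lemmas \ref{lem.A} (i) and \ref{lem.unif}, $\zeta^\delta$ is bounded in
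$L^2(\Omega\times(0,\infty))$, and $c^\delta$ is bounded in the spaces
\eqref{1.reg}. Along a subsequence, for all $T>0$,
\begin{align*}
  & c^\delta\to c\quad\mbox{in }C([0,T];L^2(\Omega))\cap L^2(0,T;W^{1,4}(\Omega))
  \mbox{ and a.e.}, \\
  & \Delta c^\delta\rightharpoonup\Delta c\quad\mbox{in }L^2(Q_T), \qquad
  \zeta^\delta\rightharpoonup\zeta\quad\mbox{in }L^2(\Omega\times(0,\infty)).
\end{align*}
The limit satisfies \eqref{1.reg} and $c(0)=c^0$. It is $\Sigma$-valued, since
$\|\min\{c^\delta,0\}\|^2\le C\delta$ by \eqref{3.h} and \eqref{3.energy}. Thus
$\chi_\delta(c^\delta)\to c$, $\sigma\to1$, and $\hat c\to c$ a.e. It follows that
$F(\hat c)\zeta^\delta\rightharpoonup F(c)\zeta$ in $L^2(Q_T)$ for every continuous
matrix function $F$ on $\Sigma$. The choices $F=P$ and $F=RA$ give $P\zeta=\zeta$
and, by \eqref{3.ode} and density,
\begin{equation}\label{3.mass}
  \langle\pa_tc,\phi\rangle=-(RA\zeta,\na\phi)
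  \quad\mbox{for all }\phi\in H^1(\Omega)^n\mbox{ and a.e.\ }t.
\end{equation}
For each $T$, we have $c^\delta(T)\rightharpoonup c(T)$ in $H^1(\Omega)$, and
$\E_\delta\ge\E_\eps$ for $\delta\le\eps$. Hence
$\liminf\E_\delta(c^\delta(T))\ge\sup_\eps\E_\eps(c(T))=\E(c(T))$.
With $F=A^{1/2}$, we infer from \eqref{3.energy} that
\begin{equation}\label{3.E}
  \E(c(T))+\int_0^T(A\zeta,\zeta)dt\le\E(c^0)\quad\mbox{for all }T>0.
\end{equation}

{\em Step 2: The limit $\zeta$ is a driving force.}
The projection error $r^\delta=(I-\Pi_\delta)h_\delta'(c^\delta)$ is small by the
choice of $V_\delta$:
$$
  \|r^\delta\|\le\delta^2\|\na h_\delta'(c^\delta)\|
  \le\delta\|\na c^\delta\|\le C\delta.
$$
We have $\hat R\zeta^\delta=\hat G\na\mu^\delta$ and
$\hat G\na h_\delta'(c^\delta)=\sigma^{-1}\na c^\delta$. So, for $\psi\in X^n$,
\begin{equation}\label{3.force}
  (\hat R\zeta^\delta,\psi)=(\sigma^{-1}\na c^\delta,\psi)
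  +\big(\Delta c^\delta+r^\delta,\diver(\hat G\psi)\big).
\end{equation}
The gradient $\na\chi_\delta(c_i^\delta)=1_{\{\delta<c_i^\delta<1\}}\na c_i^\delta$
converges to $\na c_i$ in $L^2(0,T;L^4(\Omega))$, because the indicator tends to
one a.e.\ on $\{0<c_i<1\}$ and $\na c_i=0$ a.e.\ elsewhere. The matrix $\hat G$ is
a smooth function of $\chi_\delta(c^\delta)$, which ranges in the compact set
$\{x\in[0,1]^n:\sum_ix_i\ge1\}$. Therefore $\hat G\to G$ in
$L^2(0,T;W^{1,4}(\Omega))$, and $\diver(\hat G\psi)\to\diver(G\psi)$ in $L^2(Q_T)$.
We integrate \eqref{3.force} against a test function of time and pass to the
limit. As $X$ is separable, \eqref{2.force} holds for a.e.\ $t$.

Now Lemma \ref{lem.test} with $\Phi=AR\na\phi$ turns \eqref{3.mass} into
\eqref{1.weak}. Hence $c$ is a weak solution.

{\em Step 3: Inequality \eqref{1.EH}.}
Since $h_\eps''$ is bounded, the chain rule in the class \eqref{1.reg} and
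equation \eqref{3.mass} give
$$
  \sum_{i=1}^n\int_\Omega h_\eps(c_i)dx\Big|_0^T
  =-\int_0^T\big(A\zeta,R\na h_\eps'(c)\big)dt.
$$
By dominated convergence,
$s_i\na h_\eps'(c_i)=2(c_i/\chi_\eps(c_i))\na s_i\to2\na s_i$ in $L^2(Q_T)$.
With \eqref{2.H2}, we obtain
$$
  \H(c(T))-\H(c^0)=-\int_0^T(A\zeta,2\na s)dt\le\frac1\rho\int_0^T\|\zeta\|^2dt.
$$
Again by \eqref{2.H2}, the integral in \eqref{1.EH} is at most
$2\int_0^T\|\zeta\|^2dt$. Finally,
$\int_0^T\|\zeta\|^2dt\le\kappa(\E(c^0)-\E(c(T)))$ by \eqref{3.E}.
These three bounds prove \eqref{1.EH}.

{\em Step 4: Identification of $PR\na\mu$.}
The projection $Z=\diag(1_{\{c_i>0\}})$ commutes with $P$ and $A$, and it satisfies
$RZ=R$ and $Z\na s=\na s$. For $\Theta\in C_0^\infty(\Omega;\R^{n\times d})$, the
field $\Phi=ZP\Theta$ is admissible, since $R\Phi=RP\Theta$ and $P\Theta\in X^n$.
Comparing \eqref{2.test} with \eqref{1.distr}, we see that $PR\na\mu=Z\zeta$.
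As $(AZ\zeta,Z\zeta)\le(A\zeta,\zeta)$, inequality \eqref{3.E} implies
\eqref{1.energy}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

Let $c$ and $\bar c$ be as in the theorem, and let now $\zeta=PR\na\mu$.
We first check that Section \ref{sec.mobil} applies. For a.e.\ $t$, identity
\eqref{1.distr} says that $q=PR\Delta c\in L^2(\Omega)^n$ has the gradient
$$
  \na q_i=\sum_{j=1}^n\Delta c_j\na(RP)_{ji}+2\na s_i-\zeta_i\in L^{4/3}(\Omega).
$$
By \eqref{2.green}, identity \eqref{1.distr} therefore holds for all
$\Theta\in X^n$. The choices $\Theta=(I-P)\psi$ and $\Theta=R\psi$ show that
$\zeta$ is a driving force. The choice $\Theta=AR\na\phi$ and the density of
$H_N^2$ in $H^1(\Omega)$ turn \eqref{1.weak} into \eqref{3.mass}.

\subsection{Evolution of the relative energy}

We introduce
$$
  e=c-\bar c, \qquad b=\na\log\bar c, \qquad
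  \xi=\zeta-PR\na\bar\mu, \qquad y=2\na s-PRb.
$$
The fields $b$ and $\bar u=-\bar R^{-1}\bar A\bar R\na\bar\mu$ lie in $X^n$, and
they and their divergences are bounded by \eqref{1.strong}. Since
$\sum_i\bar c_ib_i=\sum_i\bar c_i\bar u_i=0$, we have
\begin{equation}\label{4.bar}
  \na\bar c=\bar Gb, \qquad \pa_t\bar c=-\diver(\bar G\bar u)\in L^\infty(Q_T).
\end{equation}
For admissible $\Phi$, Green's formula gives
$(PR\na\bar\mu,\Phi)=(PRb,\Phi)+(\Delta\bar c,\diver(R\Phi))$.
Subtracting this from \eqref{2.test}, we find that
\begin{equation}\label{4.test}
  (\xi,\Phi)=(y,\Phi)+\big(\Delta e,\diver(R\Phi)\big).
\end{equation}
We will use this identity twice, with $\Phi=PR\bar u$ and with $\Phi=y$.
Both fields are admissible by \eqref{2.adm}.

\begin{lemma}[Relative energy inequality]\label{lem.rel}
For $0\le t\le T$,
\begin{equation}\label{4.rel}
  \E(c|\bar c)\Big|_0^t+\int_0^t(A\xi,\xi)d\tau\le\int_0^t(I_1+I_2+I_3)d\tau,
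\end{equation}
where
\begin{align*}
  & I_1=-(\xi,R\bar u+AR\na\bar\mu), \qquad
  I_2=\big(\Delta e,\diver((G-\bar G)\bar u)\big), \\
  & I_3=\Big(\sum_{i=1}^ne_i\bar u_i,\sum_{j=1}^ne_jb_j\Big).
\end{align*}
\end{lemma}

\begin{proof}
Every $f$ in the class \eqref{1.reg} satisfies
$$
  (\na f,\na\bar c)\Big|_0^t=-\int_0^t\big(\langle\pa_tf,\Delta\bar c\rangle
  +(\Delta f,\pa_t\bar c)\big)d\tau.
$$
Indeed, with $\Pi_\delta\bar c$ in place of $\bar c$, this is the product rule for
finitely many Fourier coefficients. We may let $\delta\to0$, since
$\Delta\bar c\in L^2(0,T;H^1(\Omega))$ and $\pa_t\bar c\in L^2(Q_T)$. We apply this
formula with $f=\bar c$ and $f=e$ to the gradient terms in
$$
  \E(c)-\E(c|\bar c)=\E(\bar c)+(e,\log\bar c)+(\na e,\na\bar c).
$$
The other terms on the right can be differentiated directly, because
$\log\bar c\in W^{1,\infty}(Q_T)$. This gives
$$
  \big(\E(c)-\E(c|\bar c)\big)\Big|_0^t
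  =\int_0^t\big(\langle\pa_tc,\bar\mu\rangle
  +(\pa_t\bar c,e/\bar c-\Delta e)\big)d\tau.
$$
By \eqref{3.mass}, $\langle\pa_tc,\bar\mu\rangle=-(A\zeta,PR\na\bar\mu)$.
Hence the energy inequality \eqref{1.energy} yields
\begin{equation}\label{4.aux}
  \E(c|\bar c)\Big|_0^t\le-\int_0^t\big((A\zeta,\xi)
  +(\pa_t\bar c,e/\bar c-\Delta e)\big)d\tau.
\end{equation}

The first term is $(A\zeta,\xi)=(A\xi,\xi)+(\xi,AR\na\bar\mu)$. For the second
one, we note that
$$
  \bar c_i\na\frac{e_i}{\bar c_i}=\na c_i-c_ib_i=s_iy_i-c_i\sum_{j=1}^ne_jb_j,
  \qquad \sum_{i=1}^nc_i\bar u_i=\sum_{i=1}^ne_i\bar u_i.
$$
Using \eqref{4.bar}, an integration by parts, and then \eqref{4.test} with
$\Phi=PR\bar u$, we obtain
\begin{align*}
  (\pa_t\bar c,e/\bar c-\Delta e)
  &=(y,R\bar u)-I_3+\big(\Delta e,\diver(\bar G\bar u)\big) \\
  &=(\xi,R\bar u)-I_3-I_2,
\end{align*}
where we used $Py=y$ and $P\xi=\xi$. Inserting both terms into \eqref{4.aux}
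proves \eqref{4.rel}.
\end{proof}

\subsection{Proof of the weak-strong uniqueness property}

{\em Step 1: Estimate of $\Delta e$.}
We have $G-\bar G=\diag(e)-e\otimes\bar c-\bar c\otimes e-e\otimes e$, where
$|e_i|\le1$ and $\na\bar c$ is bounded. Therefore,
\begin{equation}\label{4.G}
  \|\diver((G-\bar G)b)\|+\|\diver((G-\bar G)\bar u)\|\le C\|e\|_{H^1}.
\end{equation}
By \eqref{4.bar}, $Ry=\na c-Gb=\na e-(G-\bar G)b$. So \eqref{4.test} with $\Phi=y$
reads
$$
  \|\Delta e\|^2=(\xi,y)-\|y\|^2+\big(\Delta e,\diver((G-\bar G)b)\big)
  \le\frac14\|\xi\|^2+C\|\Delta e\|\,\|e\|_{H^1}.
$$
This gives the relative form of \eqref{2.H2}:
\begin{equation}\label{4.H2}
  \|\Delta e\|\le\frac12\|\xi\|+C\|e\|_{H^1}.
\end{equation}

{\em Step 2: The Gronwall argument.}
Since $\bar R\bar u+\bar A\bar R\na\bar\mu=0$, Lemma \ref{lem.A} (ii) implies
$$
  |R\bar u+AR\na\bar\mu|\le C|s-\bar s|\le Cm^{-1/2}|e|.
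$$
Together with \eqref{4.G} and \eqref{4.H2}, this shows that
$$
  I_1+I_2+I_3\le C\big(\|\xi\|+\|e\|_{H^1}\big)\|e\|_{H^1}
  \le\kappa^{-1}\|\xi\|^2+C\|e\|_{H^1}^2.
$$
Now $\kappa^{-1}\|\xi\|^2\le(A\xi,\xi)$ by Lemma \ref{lem.A} (i), and
$\|e\|_{H^1}^2\le2\E(c|\bar c)$ because $h''\ge1$ on $(0,1]$.
Thus \eqref{4.rel} becomes
$$
  \E(c(t)|\bar c(t))\le\E(c^0|\bar c^0)+C\int_0^t\E(c|\bar c)d\tau,
$$
and Gronwall's lemma gives \eqref{1.stab}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{sec.exam}

We check the hypotheses for two models from \cite[Section 5]{HJT}.
Let $k_{ij}=k_{ji}>0$ be constants.

\subsection{Classical Maxwell--Stefan friction}

The matrix $D^{MS}_{ij}=\delta_{ij}\sum_\ell k_{i\ell}s_\ell^2-k_{ij}s_is_j$ is a
polynomial in $s$ and satisfies (B2) and (B4). Its quadratic form
$$
  z\cdot D^{MS}z=\frac12\sum_{i,j=1}^nk_{ij}(s_jz_i-s_iz_j)^2
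$$
lies between $(\min k_{ij})|Pz|^2$ and $(\max k_{ij})|Pz|^2$, by Lagrange's
identity. This gives (B1) and (B3).

\subsection{A vapor deposition model}

The system $\pa_tc_i=\diver\sum_jk_{ij}c_ic_j\na(\mu_i-\mu_j)$ corresponds to
$A=D^{MS}$. By the previous example, this matrix has properties (i)--(iii) of
Lemma \ref{lem.A}, with $\kappa^{-1}=\min k_{ij}$ and $\rho^{-1}=\max k_{ij}$.
Since the proofs use nothing else about $A$, both theorems apply.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
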